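\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{dsfont}
\usepackage[colorlinks,citecolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Le}{\mathcal{L}_{\varepsilon}}
\newcommand{\PC}{\mathcal{PC}_{\varepsilon}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1} #2\par\noindent}

\begin{document}

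\title[The Mumford-Shah functional on stochastic lattices]{A short proof of the discrete stochastic approximation of the Mumford-Shah functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruf proved that non-convex finite-difference energies on stationary, ergodic and isotropic stochastic lattices $\Gamma$-converge almost surely to the vectorial Mumford-Shah functional. We give a short proof of this theorem in its full generality. The bulk term is obtained from a Neumann problem on small cubes that avoid the jumps. The surface term is obtained by integrating a minimal interface problem over all parallel translates of the interface. The proof needs no integral representation, no Lipschitz truncation and no earlier homogenization theorem.
\end{abstract}

\maketitle

\section{Introduction}
In the model of Mumford and Shah \cite{MS}, an image $g:D\to\R^m$ is segmented by minimizing
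\begin{equation*}
c_1\int_D|\nabla u|^2\dd z+c_2\Hd(S_u)+c_3\int_D|u-g|^2\dd z
\end{equation*}
among functions $u$ that may jump across a set $S_u$. A natural discretization applies a truncated quadratic potential to finite differences of $u$. On the square lattice, however, the resulting surface energy depends on the orientation of $S_u$, as Chambolle showed in \cite{Ch}. Ruf \cite{Ruf} proved that this defect disappears on a random lattice whose law is invariant under rotations, such as the random parking process \cite{GlPe}.

The proof in \cite{Ruf} has three parts. First, the localization method and the representation theorem of \cite{BFLM} show that subsequential $\Gamma$-limits are integral functionals. Next, their densities are identified with those of an elastic energy and of a spin energy. For the bulk density this takes maximal functions on the graph, two Lipschitz truncations and a metric for $\Gamma$-convergence. Finally, the two auxiliary energies are homogenized by adapting the theorems of \cite{ACG} and \cite{ACR}. Related schemes were later used for periodic multi-body systems \cite{BBC} and for random discretizations of the Ambrosio-Tortorelli functional \cite{BCR}. Here we prove the two $\Gamma$-convergence inequalities directly, and none of these three parts is needed.

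\bigskip
\noindent\textbf{The main approximation result}

\medskip
\noindent Let $\mathcal{L}$ be a random point set with a set $\mathcal{E}$ of directed edges, and write $x\to y$ if $(x,y)\in\e\mathcal{E}$. For $u:\e\mathcal{L}\to\R^m$ consider
\begin{equation*}
F_{\e,g}(u)=\sum_{x\in\e\mathcal{L}\cap D}\e^{d-1}f\Big(\big(\e^{-1}|u(x)-u(y)|^2\big)_{y\in D:\,x\to y}\Big)+\sum_{x\in\e\mathcal{L}\cap D}\e^d|u(x)-g_\e(x)|^q,
\end{equation*}
where $f$ is bounded, monotone and asymptotically linear at the origin, $q>1$, and $g_\e\to g$ in $L^q$. We prove the following result, which is \cite[Theorem 4.3]{Ruf}. The precise statement is Theorem \ref{t.main}.

\begin{theorem*}
If $(\mathcal{L},\mathcal{E})$ is admissible, stationary, ergodic and isotropic, then there are constants $c_1,c_2,c_3>0$ such that almost surely $F_{\e,g}$ $\Gamma$-converges in $L^1(D,\R^m)$ to the functional
\begin{equation*}
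F_g(u)=c_1\int_D|\nabla u|^2\dd z+c_2\Hd(S_u)+c_3\int_D|u-g|^q\dd z
\end{equation*}
with domain $L^q(D,\R^m)\cap GSBV^2(D,\R^m)$.
\end{theorem*}

We comment on the scope of the proof.
\begin{itemize}
\item[(i)] All dimensions $d,m\geq1$ and all the multi-body potentials and edge sets of \cite{Ruf} are covered. We also recover the $L^q$-convergence of minimizers.
\item[(ii)] Apart from textbook facts, we use Ambrosio's compactness theorem, the density theorem of Cortesani and Toader, and the subadditive ergodic theorem. They are stated in Section \ref{s.prelim}.
\item[(iii)] The auxiliary theorems of \cite{Ruf} on non-stationary or anisotropic lattices and on general growth exponents are neither used nor reproved.
\end{itemize}

\medskip
\noindent\textbf{Plan of the paper}

\medskip
\noindent Section \ref{s.prelim} fixes the setting. In Section \ref{s.presentation} we introduce two cell problems and state the intermediate results, from which Section \ref{s.main} deduces the theorem.

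Section \ref{s.cell} treats the cell problems, and it contains the two main simplifications. For the bulk term we use the dual, or Neumann, subadditive quantity of Armstrong and Smart \cite{AS} (see also \cite{AKM}). It has no boundary condition, so it bounds from below the energy of any function on any cube. Since the cubes of side $T\e$ that meet a jump have total volume $O(\e)$, they can simply be discarded. This replaces the Lipschitz truncations. The maximizers of the same problem serve as correctors.

For the surface term, the usual approach \cite{ACR,CDSZ,Mo} applies the ergodic theorem along a hyperplane. Further arguments are then needed to show that the limit is deterministic and to move away from the origin. We integrate the minimal energy over the position of the hyperplane instead. This gives an ordinary $d$-dimensional subadditive process, to which the method of Dal Maso and Modica \cite{DMM} applies at once. The construction is reminiscent of the coarea argument in \cite{ChTh}, but it needs no convexity or submodularity.

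Section \ref{s.bounds} contains the lower and upper bounds, whose ingredients are known. Averaging a function and cutting out a bad set to gain compactness follows \cite{BrDM}. At jump points we use the blow-up method of \cite{FM} and a choice of level set as in \cite{BDV} and \cite[Section 5.3]{Ruf}. The recovery sequence is a classical two-scale expansion \cite{JKO}.

\section{Setting and preliminaries}\label{s.prelim}
Throughout, $D\subset\R^d$ is a bounded Lipschitz domain and $B$ is a fixed open ball containing $\overline{D}$. We write $B_s(z)$ for open balls, $B_s=B_s(0)$, and $\kappa$ for the volume of the unit ball of $\R^{d-1}$ (with $\kappa=1$ if $d=1$). Matrices carry the Frobenius norm. Constants $C$ never depend on $\e$, and $\e\to0$ may be understood along any sequence.

\subsection{Special functions of bounded variation}
We use the notation of \cite{AFP}. The spaces $SBV^2$ and $GSBV^2$ consist of those $u$ in $SBV$ and $GSBV$, respectively, with $\nabla u\in L^2$ and $\Hd(S_u)<+\infty$. Let $T_k:\R^m\to\R^m$ be the $1$-Lipschitz map that truncates each component at $\pm k$. We need four facts.

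\begin{itemize}
\item[(F1)] \emph{Truncation} \cite[Section 4.5]{AFP}, \cite[Section 2]{DMFT}. A function $u\in L^1(D,\R^m)$ lies in $GSBV^2$ if and only if all $T_ku$ lie in $SBV^2$ and both $\int_D|\nabla T_ku|^2$ and $\Hd(S_{T_ku})$ are bounded in $k$. These quantities then converge to $\int_D|\nabla u|^2$ and $\Hd(S_u)$.

\item[(F2)] \emph{Compactness} \cite[Theorems 4.7 and 4.8]{AFP}. Let $U$ be bounded and open, and let $v_j\in SBV^2(U,\R^m)$ be such that $\|v_j\|_\infty+\|\nabla v_j\|_{L^2}+\Hd(S_{v_j})$ is bounded. Then a subsequence converges in $L^1$ to some $v\in SBV^2(U,\R^m)$. Along it, $\nabla v_j\rightharpoonup\nabla v$ in $L^2$ and $\Hd(S_v)\leq\liminf_j\Hd(S_{v_j})$.

\item[(F3)] \emph{Upper densities} \cite[Theorem 2.56]{AFP}. Let $\mu$ be a Radon measure and $E$ a Borel set. If $\limsup_{s\to0}\mu(\overline{B_s(z)})/(\kappa s^{d-1})\geq c$ for all $z\in E$, then $\mu\geq c\,\Hd\llcorner E$.

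\item[(F4)] \emph{Density} \cite[Theorem 3.1]{CT}. Let $u\in SBV^2(D,\R^m)$ be bounded. There are finite unions $K_j$ of closed $(d-1)$-simplices and functions $u_j\in\bigcap_kW^{k,\infty}(B\setminus K_j,\R^m)$ such that $u_j\to u$ in $L^1(D)$, $\nabla u_j\to\nabla u$ in $L^2(D)$, and
\begin{equation*}
\limsup_{j}\int_{K_j\cap\overline{D}}\varphi\dd\Hd\leq\int_{S_u}\varphi\dd\Hd
\end{equation*}
for every bounded upper semicontinuous $\varphi:B\to[0,+\infty)$.
\end{itemize}
In (F4) the cited theorem is applied on $B$, after the usual extension of $u$ by local reflections, which creates no jump on $\partial D$. For $d=1$ the statement is elementary.

\subsection{Stochastic lattices}
Let $(\Omega,\mathcal{F},\mathbb{P})$ be a complete probability space. Let $\mathcal{L}=(\mathcal{L}_i)_{i\in\mathbb{N}}$ be a sequence of random points in $\R^d$, identified with the set of its values. Let $\mathcal{E}\subset\mathcal{L}^2$ be such that all events $\{(\mathcal{L}_i,\mathcal{L}_j)\in\mathcal{E}\}$ are measurable. The closed Voronoi cell of $x\in\mathcal{L}$ is denoted by $\mathcal{C}(x)$.

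\begin{definition}\label{d.lattice}
The pair $(\mathcal{L},\mathcal{E})$ is \emph{admissible} if there are $0<r<R<M$ such that almost surely (a.s.)
\begin{itemize}
\item[(i)] $\dist(z,\mathcal{L})<R$ for all $z\in\R^d$, and $|x-y|\geq r$ for distinct $x,y\in\mathcal{L}$;
\item[(ii)] $|x-y|<M$ for all $(x,y)\in\mathcal{E}$;
\item[(iii)] if $\mathcal{C}(x)$ and $\mathcal{C}(y)$ share a $(d-1)$-dimensional face, then $(x,y)\in\mathcal{E}$ or $(y,x)\in\mathcal{E}$.
\end{itemize}
It is \emph{stationary and ergodic} if there is an ergodic, measure preserving action $(\tau_z)_{z\in\Z^d}$ on $\Omega$ such that $(\mathcal{L},\mathcal{E})\circ\tau_z$ is the translate of $(\mathcal{L},\mathcal{E})$ by $z$. It is \emph{isotropic} if for each $O\in SO(d)$ there is a measure preserving map $\tau'_O$ such that $(\mathcal{L},\mathcal{E})\circ\tau'_O$ is the image of $(\mathcal{L},\mathcal{E})$ under $O$.
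\end{definition}

We assume all these properties from now on, and we usually omit $\w$ from the notation. After enlarging $M$, every point has at most $M$ neighbors. Set $\Le=\e\mathcal{L}$. Since $B_{r/2}(x)\subset\mathcal{C}(x)\subset B_R(x)$, we have
\begin{equation}\label{eq:count}
\e^d\,\#(\Le\cap A)\leq C|A+B_\e|\qquad\text{for all }A\subset\R^d.
\end{equation}

We use the subadditive ergodic theorem in the following form.

\begin{lemma}\label{l.ergodic}
Let $X(\w,A)$ be defined for bounded Borel sets $A\subset\R^d$ and measurable in $\w$. Assume that $X(\tau_z\w,A+z)=X(\w,A)$ for $z\in\Z^d$, that $X(A\cup A')\leq X(A)+X(A')$ for disjoint $A,A'$, and that $0\leq X(A)\leq C|A+B_1|$. Then there is a constant $\bar X$ such that a.s.
\begin{equation*}
X_\e(A):=\e^dX(A/\e)\to\bar X|A|\qquad\text{for all bounded Borel sets $A$ with }|\partial A|=0.
\end{equation*}
\end{lemma}

\begin{proof}
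The theorem of Akcoglu and Krengel \cite{AkKr} (see also \cite{DMM,LM}) gives a constant $\bar X$ such that a.s. $n^{-d}X(nI)\to\bar X|I|$ as $n\to\infty$, for every half-open cube $I$ with integer vertices.

Fix $k\in\mathbb{N}$ and put $n=\lfloor1/(k\e)\rfloor$. Consider the unit cubes $I$ of this type with $\overline{I}/k\subset\operatorname{int}A$. For small $\e$ the cubes $\e nI$ are disjoint subsets of $A$, and they cover $A\setminus(\partial A+B_{C/k})$. Subadditivity and the limit $k\to\infty$ yield $\limsup_\e X_\e(A)\leq\bar X|A|$.

Now take $I=[-k,k)^d\supset A$ and $n=\lceil1/\e\rceil$. Then $X_\e(\e nI)\leq X_\e(A)+X_\e(I\setminus A)+O(\e)$. The upper bound for $I\setminus A$ gives $\liminf_\e X_\e(A)\geq\bar X|A|$.
\end{proof}

In particular, let $\gamma(\w,z)\geq0$ be bounded, measurable and stationary, meaning that $\gamma(\tau_k\w,z+k)=\gamma(\w,z)$ for $k\in\Z^d$. The choice $X(A)=\int_A\gamma$ shows that a.s.
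\begin{equation}\label{eq:birkhoff}
\gamma(\cdot/\e)\overset{*}{\rightharpoonup}\mathbb{E}\int_{[0,1)^d}\gamma\dd z\qquad\text{in }L^\infty(\R^d).
\end{equation}

\subsection{The discrete energies}\label{ss.energies}
The potential $f\geq0$ is a bounded function of unordered lists $t=(t_1,\dots,t_k)$ of at most $M$ nonnegative numbers. It is nondecreasing in each entry. With $|t|_1=\sum_it_i$, we assume that for some $\alpha\in(0,+\infty)$
\begin{equation}\label{eq:linear}
f(t)=\alpha|t|_1+o(|t|_1)\qquad\text{as }|t|_1\to0,
\end{equation}
with $f(t)=0$ when $|t|_1=0$. These assumptions imply
\begin{equation}\label{eq:growth}
C^{-1}\min\{|t|_1,1\}\leq f(t)\leq C\min\{|t|_1,1\}.
\end{equation}

We identify a function on $\Le$ with its extension that is constant on each scaled Voronoi cell, and $\PC$ is the space of such functions with values in $\R^m$. For $u\in\PC$ set
\begin{equation*}
f_\e(u,x)=f\Big(\big(\e^{-1}|u(x)-u(y)|^2\big)_{y\in D:\,x\to y}\Big),\qquad F_\e(u)=\sum_{x\in\Le\cap D}\e^{d-1}f_\e(u,x).
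\end{equation*}
Put $F_\e=+\infty$ on the rest of $L^1(D,\R^m)$. By monotonicity, $F_\e(T_ku)\leq F_\e(u)$. For scalar or vector-valued $u$ we also write
\begin{equation*}
G_\e u(x)=\sum_{y:\,x\to y}\e^{-2}|u(y)-u(x)|^2.
\end{equation*}
If $B_{M\e}(x)\subset D$, the list in $f_\e(u,x)$ has sum $\e\,G_\e u(x)$.

\section{Presentation of the intermediate results}\label{s.presentation}

\subsection{The bulk cell problem}
Fix a radial mollifier $\rho$ supported in $B_1$, and set $S=R+1$. To a function $u$ on $\Le$ we associate a smooth function and an energy density:
\begin{equation*}
\tilde u=\e^{-d}\rho(\cdot/\e)*u,\qquad W_\e(u)(z)=\frac{\alpha}{|B_S|}\sum_{x\in\Le\cap B_{S\e}(z)}G_\e u(x).
\end{equation*}
Thus $W_\e(u)$ spreads each mass $\alpha\e^dG_\e u(x)$ uniformly over $B_{S\e}(x)$. The Neumann problem on a bounded Borel set $A$ is
\begin{equation}\label{eq:J}
J_\e(A,\eta)=\sup_{u:\Le\to\R}\int_A\big(2\eta\cdot\nabla\tilde u-W_\e(u)\big)\dd z,\qquad\eta\in\R^d.
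\end{equation}
We call Borel sets $N_\e$ \emph{negligible} if $|N_\e+B_{T\e}|\to0$ for every $T>0$. An example is $Z_\e+B_{S\e}$ when $\e^d\#Z_\e\to0$.

\begin{proposition}[Bulk term]\label{p.bulk}
There is $c_1\in(0,+\infty)$ such that the following holds a.s.
\begin{itemize}
\item[(i)] Let $U$ be bounded and open, and let $N_\e$ be negligible. If $u_\e$ are scalar or vector-valued functions on $\Le$ with $\one_{U\setminus N_\e}\nabla\tilde u_\e\rightharpoonup a$ in $L^2(U)$, then
\begin{equation*}
\liminf_{\e\to0}\int_{U\setminus N_\e}W_\e(u_\e)\dd z\geq c_1\int_U|a|^2\dd z.
\end{equation*}
\item[(ii)] There are $\Phi_\e:\Le\to\R^d$ such that
\begin{gather}
\sum_{x\in\Le\cap D}\e^d|\Phi_\e(x)-x|^2\to0,\label{eq:cor1}\\
\alpha\sum_{x\to y}\e^{d-2}\big|\Xi(x)(\Phi_\e(y)-\Phi_\e(x))\big|^2\to c_1\int_D|\Xi|^2\dd z\quad\text{for }\Xi\in C_c(D,\R^{m\times d}),\label{eq:cor2}\\
\sum_{x\in Z_\e}\e^dG_\e\Phi_\e(x)\to0\quad\text{if }Z_\e\subset\Le\cap D\text{ and }\e^d\#Z_\e\to0.\label{eq:cor3}
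\end{gather}
\end{itemize}
\end{proposition}

\subsection{The surface cell problem}
For $0\leq l\leq k\leq M$ let $\beta(l,k)$ be the increasing limit, as $L\to\infty$, of $f$ on the list with $l$ entries $L$ and $k-l$ entries $0$. For $v:\Le\to\{0,1\}$ let $k_x$ be the number of edges $x\to y$, and let $l_x(v)$ be the number of those with $v(x)\neq v(y)$. Set
\begin{equation*}
I_\e(v,A)=\sum_{x\in\Le\cap A}\e^{d-1}\beta(l_x(v),k_x).
\end{equation*}
We call $x\in\Le$ \emph{free in $A$} if $B_{M\e}(x)\subset A$. For a datum $w$ with values in $\{0,1\}$ define
\begin{equation*}
\mm_\e(w,A)=\min\{I_\e(v,A):\ v=w\text{ at all points that are not free in }A\}.
\end{equation*}
Finally, let $h_{z_0,\nu}$ be the characteristic function of $\{z:(z-z_0)\cdot\nu>0\}$.

\begin{proposition}[Surface term]\label{p.surface}
There is $c_2\in[0,+\infty)$ such that a.s.
\begin{equation*}
\mm_\e(h_{z_0,\nu},B_s(z_0))\to c_2\kappa s^{d-1}\qquad\text{for all }z_0\in\R^d,\ \nu\in S^{d-1},\ s>0.
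\end{equation*}
\end{proposition}

\subsection{Convergence without the fidelity term}
Define
\begin{equation*}
F(u)=c_1\int_D|\nabla u|^2\dd z+c_2\Hd(S_u)
\end{equation*}
for $u\in L^1(D,\R^m)\cap GSBV^2(D,\R^m)$, and $F(u)=+\infty$ for all other $u\in L^1(D,\R^m)$.

\begin{theorem}\label{t.bounds}
The constant $c_2$ is positive, and the following holds a.s.
\begin{itemize}
\item[(i)] If $\|u_\e\|_\infty+F_\e(u_\e)$ is bounded, then $(u_\e)$ is relatively compact in $L^1(D,\R^m)$.
\item[(ii)] If $u_\e\to u$ in $L^1(D,\R^m)$, then $\liminf_\e F_\e(u_\e)\geq F(u)$.
\item[(iii)] If $1\leq q<\infty$ and $u\in L^q(D,\R^m)\cap GSBV^2(D,\R^m)$, then there are $u_\e\in\PC$ with $u_\e\to u$ in $L^q(D,\R^m)$ and $\limsup_\e F_\e(u_\e)\leq F(u)$.
\end{itemize}
\end{theorem}

\section{The main result}\label{s.main}
Let $q\in(1,+\infty)$ and $g\in L^q(D,\R^m)$. Let $g_\e(\w)\in\PC$ converge a.s. to $g$ in $L^q(D,\R^m)$. Define
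\begin{equation*}
F_{\e,g}(u)=F_\e(u)+\sum_{x\in\Le\cap D}\e^d|u(x)-g_\e(x)|^q
\end{equation*}
on $\PC$, and $F_{\e,g}=+\infty$ on the rest of $L^1(D,\R^m)$.

\begin{theorem}\label{t.main}
Let $(\mathcal{L},\mathcal{E})$ be admissible, stationary, ergodic and isotropic, and let $f$ be as in Section \ref{ss.energies}. There are constants $c_1,c_2,c_3>0$ such that a.s. $F_{\e,g}$ $\Gamma$-converges in $L^1(D,\R^m)$ to
\begin{equation*}
F_g(u)=c_1\int_D|\nabla u|^2\dd z+c_2\Hd(S_u)+c_3\int_D|u-g|^q\dd z
\end{equation*}
if $u\in L^q(D,\R^m)\cap GSBV^2(D,\R^m)$, and to $F_g(u)=+\infty$ otherwise.
\end{theorem}

\begin{proof}
Let $\gamma=1/|\mathcal{C}(x)|$ on $\mathcal{C}(x)$, and let $c_3=\mathbb{E}\int_{[0,1)^d}\gamma>0$. On the cell $\e\mathcal{C}(x)$ put $\gamma_\e=\e^d/|\e\mathcal{C}(x)\cap D|$ if $\e x\in D$, and $\gamma_\e=0$ otherwise. With $w_\e=u_\e-g_\e$, the fidelity term of $u_\e$ equals $\int_D\gamma_\e|w_\e|^q$.

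Since $D$ is Lipschitz, the functions $\gamma_\e$ are uniformly bounded. They agree with $\gamma(\cdot/\e)$ at the points of $D$ farther than $2R\e$ from $\partial D$. Hence $\gamma_\e\overset{*}{\rightharpoonup}c_3$ in $L^\infty(D)$ by \eqref{eq:birkhoff}.

If $u_\e\to u$ in $L^1$ and $w=u-g$, then for every $k$
\begin{equation}\label{eq:fid}
\int_D\gamma_\e\min\{|w_\e|^q,k\}\dd z\to c_3\int_D\min\{|w|^q,k\}\dd z.
\end{equation}
Letting $k\to\infty$ and using Theorem \ref{t.bounds}(ii) gives the $\liminf$-inequality. If $u_\e\to u$ in $L^q$, then $\int_D\gamma_\e|w_\e|^q\to c_3\int_D|w|^q$. So Theorem \ref{t.bounds}(iii) provides a recovery sequence.
\end{proof}

The functional $F_{\e,g}$ does not depend on the values of $u$ on $\Le\setminus D$, so in the next statement we normalize them.

\begin{corollary}
Almost surely, every sequence $u_\e\in\PC$ with $F_{\e,g}(u_\e)-\inf F_{\e,g}\to0$ and $u_\e=g_\e$ on $\Le\setminus D$ is relatively compact in $L^q(D,\R^m)$, and its cluster points minimize $F_g$.
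\end{corollary}

\begin{proof}
We have $\inf F_{\e,g}\leq F_{\e,g}(0)\leq C$, and $\gamma_\e\geq1/C$ wherever $w_\e\neq0$. So $u_\e$ is bounded in $L^q$. Theorem \ref{t.bounds}(i), applied to each $T_ku_\e$, then gives a subsequence with $u_\e\to u$ in $L^1$. By $\Gamma$-convergence, $u$ minimizes $F_g$ and $F_{\e,g}(u_\e)\to F_g(u)$.

Both summands of $F_{\e,g}$ satisfy the $\liminf$-inequality, so $\int_D\gamma_\e|w_\e|^q\to c_3\int_D|w|^q$. Subtracting \eqref{eq:fid} yields $\int_D\gamma_\e(|w_\e|^q-k)^+\to c_3\int_D(|w|^q-k)^+$ for every $k$. Thus $|w_\e|^q$ is equiintegrable, and Vitali's theorem concludes the proof.
\end{proof}

\section{The cell problems: proof of Propositions \ref{p.bulk} and \ref{p.surface}}\label{s.cell}
Each cell problem can be written as an extremum over countably many competitors, described by rational values at finitely many of the points $\mathcal{L}_i$. Hence the quantities below are measurable in $\w$, jointly with the parameter $t$ where it occurs.

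\subsection{The bulk term}
The next lemma is the only place where Definition \ref{d.lattice}(iii) is used.

\begin{lemma}\label{l.osc}
Every function $u$ on $\Le$ satisfies $|\nabla\tilde u|^2+\e^{-2}|\tilde u-u|^2\leq CW_\e(u)$ a.e.
\end{lemma}

\begin{proof}
At most $C$ cells meet $B_\e(z)$, and their nuclei lie in $B_{S\e}(z)$. Any two of these cells are joined inside $B_\e(z)$ by a segment that avoids all faces of dimension less than $d-1$. So they are joined by a chain of such cells in which consecutive ones share a $(d-1)$-dimensional face. Therefore the oscillation of $u$ on $B_\e(z)$ is at most $C\e\,W_\e(u)(z)^{1/2}$. This oscillation controls both $\e|\nabla\tilde u(z)|$ and $|\tilde u(z)-u(z)|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.bulk}]\leavevmode

\step{1}{The constant $c_1$}
Lemma \ref{l.osc} gives $0\leq J_\e(A,\eta)\leq C|\eta|^2|A|$. In \eqref{eq:J} we maximize a concave quadratic polynomial in finitely many variables that is bounded above. So maximizers exist, and they are characterized by an equation that is linear in $(u,\eta)$. For any maximizer $u$,
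\begin{equation}\label{eq:EL}
J_\e(A,\eta)=\int_AW_\e(u)\dd z=\int_A\eta\cdot\nabla\tilde u\dd z.
\end{equation}
In particular, $J_\e(A,\cdot)$ is a quadratic form.

The process $J_1(\cdot,\eta)$ is stationary. It is subadditive, because the supremum of a sum is at most the sum of the suprema. Moreover, $J_\e(A,\eta)=\e^dJ_1(A/\e,\eta)$. Apply Lemma \ref{l.ergodic} to finitely many $\eta$ and polarize. We obtain a deterministic quadratic form $\bar J$ such that a.s. $J_\e(A,\eta)\to\bar J(\eta)|A|$ for all $\eta$ and all bounded Borel sets $A$ with $|\partial A|=0$.

For $O\in SO(d)$, the value of $J_\e(B_1,O\eta)$ at $\tau'_O\w$ is the value of $J_\e(B_1,\eta)$ at $\w$. Hence $\bar J(\eta)=\lambda|\eta|^2$ for some $\lambda\geq0$. Now test $J_\e(B_1,e_1)$ with $u(x)=tx_1$ on $\Le$. Then $W_\e(u)\leq Ct^2$, and $\tilde u\to tz_1$ uniformly, so that $\int_{B_1}\partial_1\tilde u\to t|B_1|$. Thus $\lambda\geq2t-Ct^2$ for all $t$, which shows $\lambda>0$. We set $c_1=1/\lambda$.

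For $T\in\mathbb{N}$ consider the bounded stationary field
\begin{equation*}
\lambda_T(z)=T^{-d}\max_{|\eta|=1}J_1\big(\lfloor z\rfloor+[0,T)^d,\eta\big),
\end{equation*}
where $\lfloor z\rfloor\in\Z^d$ is the integer part. By \eqref{eq:birkhoff}, a.s. $\lambda_T(\cdot/\e)\overset{*}{\rightharpoonup}\bar\lambda_T:=\mathbb{E}\lambda_T(0)$ for all $T$. By dominated convergence, $\bar\lambda_T\to\lambda$ as $T\to\infty$. We fix an $\w$ for which all these limits hold.

\step{2}{Proof of (i)}
Arguing for each component, we may assume that $u_\e$ is scalar. Fix $\eta\in C_c(U,\R^d)$ and $T\in\mathbb{N}$. For $z\in\e\Z^d$ let $Q_z=z+[0,T\e)^d$, and call $z$ \emph{good} if $Q_z\subset U\setminus N_\e$. Every point of $\R^d$ lies in exactly $T^d$ of the cubes $Q_z$. Since $N_\e$ is negligible,
\begin{equation*}
\eta_\e:=T^{-d}\sum_{z\text{ good}}\eta(z)\one_{Q_z}\to\eta\qquad\text{in }L^2(U),
\end{equation*}
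and $\eta_\e$ vanishes on $N_\e$. The definition of $J_\e$ gives
\begin{equation*}
\int_{Q_z}W_\e(u_\e)\geq2\int_{Q_z}\eta(z)\cdot\nabla\tilde u_\e-(T\e)^d\lambda_T(z/\e)|\eta(z)|^2.
\end{equation*}
Summing over the good $z$ and dividing by $T^d$, we find
\begin{equation*}
\int_{U\setminus N_\e}W_\e(u_\e)\geq2\int_U\eta_\e\cdot\nabla\tilde u_\e-\sum_{z\in\e\Z^d}\e^d\lambda_T(z/\e)|\eta(z)|^2.
\end{equation*}
The right-hand side tends to $\int_U(2\eta\cdot a-\bar\lambda_T|\eta|^2)$. Let $T\to\infty$ and then $\eta\to c_1a$ in $L^2(U)$.

\step{3}{Proof of (ii)}
Let the component $\Phi^k_\e$ be a maximizer for $J_\e(B,c_1e_k)$, with the additive constant chosen so that $\int_B(\tilde\Phi_\e^k-z_k)\dd z=0$. Fix $\xi\in\R^d$. By linearity, $w_\e=\xi\cdot\Phi_\e$ is a maximizer for $J_\e(B,c_1\xi)$. So \eqref{eq:EL} yields
\begin{equation}\label{eq:total}
\int_BW_\e(w_\e)\dd z=c_1\int_B\xi\cdot\nabla\tilde w_\e\dd z\to c_1|\xi|^2|B|.
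\end{equation}
By Lemma \ref{l.osc}, $\nabla\tilde w_\e$ is bounded in $L^2(B)$. Every weak cluster point $a$ satisfies $\int_B\xi\cdot a=|\xi|^2|B|$ by \eqref{eq:total}, and $\int_B|a|^2\leq|\xi|^2|B|$ by (i). Hence $a=\xi$. The Poincar\'e inequality and Rellich's theorem give $\tilde w_\e\to\xi\cdot z$ in $L^2(B)$. By Lemma \ref{l.osc} the same holds for $w_\e$, which proves \eqref{eq:cor1}.

Applying (i) once more, for every open $U\subset B$ and all negligible $N_\e$ we have
\begin{equation*}
\liminf_{\e\to0}\int_{U\setminus N_\e}W_\e(w_\e)\dd z\geq c_1|\xi|^2|U|.
\end{equation*}
Take first $U=B$ and $N_\e=Z_\e+B_{S\e}$. Comparison with \eqref{eq:total} gives $\int_{N_\e}W_\e(w_\e)\to0$, whence \eqref{eq:cor3}.

Take next $N_\e=\emptyset$. Since the total masses converge by \eqref{eq:total}, the measures $W_\e(w_\e)\dd z$ converge weakly on $B$ to $c_1|\xi|^2\dd z$. So do the measures $\alpha\sum_x\e^dG_\e w_\e(x)\delta_x$, when tested with functions in $C_c(D)$. Polarization in $\xi$ gives
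\begin{equation*}
\alpha\sum_{x\to y}\e^{d-2}\big(\Phi^k_\e(y)-\Phi^k_\e(x)\big)\big(\Phi^l_\e(y)-\Phi^l_\e(x)\big)\delta_x\overset{*}{\rightharpoonup}c_1\delta_{kl}\dd z\qquad\text{in }D,
\end{equation*}
and \eqref{eq:cor2} follows.
\end{proof}

\subsection{The surface term}
\begin{lemma}\label{l.glue}
For disjoint bounded sets $A,A'$ and data $w,w'$ with values in $\{0,1\}$,
\begin{gather}
\mm_\e(w,A\cup A')\leq\mm_\e(w,A)+\mm_\e(w,A'),\label{eq:sub}\\
|\mm_\e(w,A)-\mm_\e(w',A)|\leq C\e^{d-1}\#\{y\in\Le:\dist(y,\partial A)<M\e,\ w(y)\neq w'(y)\}.\label{eq:compare}
\end{gather}
\end{lemma}

\begin{proof}
No point that is free in $A'$ belongs to $A$ or is a neighbor of a point of $A$, and vice versa. So minimizers for $A$ and $A'$ can be combined without changing their energies, which proves \eqref{eq:sub}.

For \eqref{eq:compare}, take a minimizer for $w'$ and replace $w'$ by $w$ at the points that are not free in $A$. A changed point affects at most $M+1$ terms of $I_\e(\cdot,A)$. It affects none unless it lies within distance less than $M\e$ of $\partial A$.
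\end{proof}

\begin{proof}[Proof of Proposition \ref{p.surface}]\leavevmode

\step{1}{Integration over the position of the interface}
Write $h^\nu_t=h_{t\nu,\nu}$. Using $h^\nu_t$ itself as a competitor, we get
\begin{equation}\label{eq:flat}
\mm_\e(h^\nu_t,A)\leq C\e^{d-1}\#\{x\in\Le\cap A:|x\cdot\nu-t|<M\e\}.
\end{equation}
Define
\begin{equation*}
X^\nu(A)=\int_\R\mm_1(h^\nu_t,A)\dd t.
\end{equation*}
By \eqref{eq:flat} and \eqref{eq:count}, $X^\nu(A)\leq C|A+B_1|$. By \eqref{eq:sub}, $X^\nu$ is subadditive. It is also stationary, since a translation by $z\in\Z^d$ only shifts the variable $t$ by $z\cdot\nu$. So Lemma \ref{l.ergodic} applies.

The limit constant does not depend on $\nu$. For $d\geq2$ this follows from isotropy on taking $A=B_1$, and for $d=1$ it follows by exchanging the values $0$ and $1$. Call this constant $c_2$. After a change of variables, we have a.s.
\begin{equation}\label{eq:averaged}
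\int_\R\mm_\e(h^{\nu'}_t,A)\dd t=\e^dX^{\nu'}(A/\e)\to c_2|A|
\end{equation}
for all $\nu'$ in a fixed countable dense subset of $S^{d-1}$ and all bounded Borel sets $A$ with $|\partial A|=0$. Fix such an $\w$.

\step{2}{Removing the integral}
Let $A=B_s(z_0)$ and $\nu\in S^{d-1}$, and let $\delta>0$ be small. Pick $\nu'$ in the countable set with $|\nu-\nu'|<\delta$. Put
\begin{equation*}
P=\{t\in\R:|t-z_0\cdot\nu'|<\delta\},\qquad A_P=\{z\in A:z\cdot\nu'\in P\}.
\end{equation*}
By \eqref{eq:flat} and \eqref{eq:count}, $\mm_\e(h_t^{\nu'},A\setminus A_P)$ is bounded uniformly in $t$ and $\e$. For $t\in P$ it vanishes unless $\dist(t,\partial P)<M\e$. So \eqref{eq:sub} and \eqref{eq:averaged} give
\begin{equation*}
\int_P\mm_\e(h^{\nu'}_t,A)\dd t\leq\int_\R\mm_\e(h^{\nu'}_t,A_P)\dd t+O(\e)=c_2|A_P|+o(1).
\end{equation*}
In the same way, the integral over $\R\setminus P$ is at most $c_2|A\setminus A_P|+o(1)$. The sum of the two integrals tends to $c_2|A|$ by \eqref{eq:averaged}. Therefore
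\begin{equation}\label{eq:slab}
\int_P\mm_\e(h^{\nu'}_t,A)\dd t\to c_2|A_P|.
\end{equation}

Let $t\in P$. A point $y$ within distance $M\e$ of $\partial A$ at which $h^{\nu'}_t$ and $h_{z_0,\nu}$ differ satisfies $|(y-z_0)\cdot\nu|\leq C\delta$, where $C$ depends on $s$. By \eqref{eq:count}, at most $C(\delta+\e)\e^{1-d}$ lattice points are of this kind. So \eqref{eq:compare} yields
\begin{equation*}
|\mm_\e(h^{\nu'}_t,A)-\mm_\e(h_{z_0,\nu},A)|\leq C(\delta+\e).
\end{equation*}
Averaging over $t\in P$ and using \eqref{eq:slab}, we obtain
\begin{equation*}
\limsup_{\e\to0}\Big|\mm_\e(h_{z_0,\nu},A)-c_2\frac{|A_P|}{2\delta}\Big|\leq C\delta.
\end{equation*}
Since $|A_P|/(2\delta)\to\kappa s^{d-1}$ as $\delta\to0$, the claim follows.
\end{proof}

\section{Lower and upper bounds: proof of Theorem \ref{t.bounds}}\label{s.bounds}
We fix an $\w$ for which Propositions \ref{p.bulk} and \ref{p.surface} hold. The rest of the argument is deterministic.

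\subsection{Compactness and lower bound}
\begin{proof}[Proof of Theorem \ref{t.bounds}(i) and (ii)]
In Steps 1 and 2 we assume that $\|u_\e\|_\infty+F_\e(u_\e)$ is bounded. Passing to a subsequence, the measures
\begin{equation*}
\mu_\e=\sum_{x\in\Le\cap D}\e^{d-1}f_\e(u_\e,x)\delta_x
\end{equation*}
converge weakly$^*$ on $\R^d$ to a measure $\mu$ with $\mu(\R^d)=\lim_\e F_\e(u_\e)$. Let $\theta\in(0,1)$.

\step{1}{Compactness and the bulk term}
By \eqref{eq:linear} there is $\delta>0$ such that $f(t)\geq(1-\theta)\alpha|t|_1$ whenever $|t|_1\leq\delta$. For an open set $U\subset\subset D$ and small $\e$ put
\begin{equation*}
U_\e=U+B_{S\e},\qquad Z_\e=\{x\in\Le\cap U_\e:\e\,G_\e u_\e(x)>\delta\},\qquad N_\e=Z_\e+B_{S\e}.
\end{equation*}
By \eqref{eq:growth}, $\e^{d-1}\#Z_\e\leq C_\delta\mu_\e(U_\e)$. Hence $N_\e$ is negligible and $\Hd(\partial N_\e)\leq C_\delta\mu_\e(U_\e)$. No point of $Z_\e$ contributes to $W_\e(u_\e)$ outside $N_\e$, so
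\begin{equation}\label{eq:good}
(1-\theta)\int_{U\setminus N_\e}W_\e(u_\e)\dd z\leq\mu_\e(U_\e).
\end{equation}
By Lemma \ref{l.osc}, the functions $\one_{U\setminus N_\e}\tilde u_\e$ satisfy the assumptions of (F2), and their $L^1(U)$-distance to $u_\e$ tends to zero. Since $U$ is arbitrary and $u_\e$ is bounded, this proves (i).

Suppose now that $u_\e\to u$ in $L^1(D,\R^m)$. By (F2), $u\in SBV^2(U,\R^m)$ and $\one_{U\setminus N_\e}\nabla\tilde u_\e\rightharpoonup\nabla u$ in $L^2(U)$. Proposition \ref{p.bulk}(i), \eqref{eq:good} and (F2) give
\begin{equation*}
(1-\theta)c_1\int_U|\nabla u|^2\dd z\leq\mu(\overline{U}),\qquad\Hd(S_u\cap U)\leq C_\delta\mu(\overline{U}).
\end{equation*}
In the first inequality we let $\theta\to0$, and in the second we fix $\theta=1/2$. As $U$ is arbitrary, we obtain $u\in SBV^2(D,\R^m)$ and
\begin{equation}\label{eq:lbbulk}
\mu\geq c_1|\nabla u|^2\dd z\quad\text{on }D,\qquad\Hd(S_u)\leq C\lim_{\e\to0}F_\e(u_\e),
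\end{equation}
with $C$ independent of the sequence.

\step{2}{The surface term}
We claim that $\mu\geq c_2\Hd\llcorner S_u$. Since $\Hd$-a.e. point of $S_u$ is an approximate jump point, by (F3) it suffices to show that
\begin{equation}\label{eq:density}
\limsup_{s\to0}\frac{\mu(\overline{B_s(z_0)})}{\kappa s^{d-1}}\geq(1-\theta)c_2
\end{equation}
at every such point $z_0$. We may assume that the left-hand side is finite. In this step all balls are centered at $z_0$, and constants may depend on $z_0$ and $\theta$ but not on the radii.

Let $u^+\neq u^-$ be the traces and $\nu$ the normal at $z_0$. Put $h=h_{z_0,\nu}$ and
\begin{equation*}
\ell(p)=\frac{(p-u^-)\cdot(u^+-u^-)}{|u^+-u^-|^2},\qquad\text{so that}\qquad\int_{B_\sigma}|\ell(u)-h|\dd z=o(\sigma^d).
\end{equation*}
Choose $L\geq1$ such that $f\geq(1-\theta)\beta(l,k)$ on the list with $l$ entries $L$ and $k-l$ entries $0$, for all $l\leq k\leq M$. Call an edge $x\to y$ \emph{short} if $|u_\e(x)-u_\e(y)|^2\leq L\e$.

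Fix $\sigma>0$ with $B_{2\sigma}\subset D$. For $t\in(1/3,2/3)$ let $v^t_\e=\one_{\{\ell(u_\e)>t\}}$. Let $Y_\e(t)$ be the set of those $x\in\Le\cap B_\sigma$ that have a short edge $x\to y$ with $v_\e^t(x)\neq v_\e^t(y)$. For every other $x\in\Le\cap B_\sigma$, monotonicity gives $f_\e(u_\e,x)\geq(1-\theta)\beta(l_x(v^t_\e),k_x)$. Hence
\begin{equation}\label{eq:level}
(1-\theta)I_\e(v_\e^t,B_s)\leq\mu_\e(B_s)+C\e^{d-1}\#Y_\e(t)\qquad\text{for all }s\leq\sigma.
\end{equation}
By \eqref{eq:growth}, a short edge satisfies $|u_\e(x)-u_\e(y)|^2\leq C\e f_\e(u_\e,x)$. So the set of $t$ with $v_\e^t(x)\neq v_\e^t(y)$ has length at most $C(\e f_\e(u_\e,x))^{1/2}$. The Cauchy-Schwarz inequality and \eqref{eq:count} yield
\begin{equation*}
\int_{1/3}^{2/3}\e^{d-1}\#Y_\e(t)\dd t\leq C\sum_{x\in\Le\cap B_\sigma}\e^{d-1}\big(\e f_\e(u_\e,x)\big)^{1/2}\leq C\sigma^{d/2}\mu_\e(B_\sigma)^{1/2}.
\end{equation*}
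Choose $t$ for which the integrand does not exceed its mean, and write $v_\e=v_\e^t$. Since $\mm_\e(v_\e,B_s)\leq I_\e(v_\e,B_s)$, we deduce from \eqref{eq:level} and \eqref{eq:compare} that
\begin{align*}
(1-\theta)\mm_\e(h,B_s)\leq{}&\mu_\e(B_s)+C\sigma^{d/2}\mu_\e(B_\sigma)^{1/2}\\
&+C\e^{d-1}\#\{y\in\Le:\dist(y,\partial B_s)<M\e,\ v_\e(y)\neq h(y)\}.
\end{align*}

We integrate this over $s\in(0,\sigma)$. Each $y$ is counted for a set of $s$ of length at most $2M\e$, and $v_\e(y)\neq h(y)$ implies $|\ell(u_\e(y))-h(y)|\geq1/3$. So the integral of the last term is at most $C\int_{B_{2\sigma}}|\ell(u_\e)-h|+O(\e)$, where the error accounts for the cells that meet the jump set of $h$. Proposition \ref{p.surface} and Fatou's lemma now give
\begin{equation*}
(1-\theta)c_2\int_0^\sigma\kappa s^{d-1}\dd s\leq\int_0^\sigma\mu(\overline{B_s})\dd s+C\sigma^{1+d/2}\mu(\overline{B_\sigma})^{1/2}+C\int_{B_{2\sigma}}|\ell(u)-h|\dd z.
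\end{equation*}
As $\sigma\to0$, the last two terms are $O(\sigma^{d+1/2})$ and $o(\sigma^d)$. This proves \eqref{eq:density}.

\step{3}{Conclusion}
The lower bounds for $\mu$ from Steps 1 and 2 are mutually singular measures, so $\mu(\R^d)\geq F(u)$. This is (ii) for bounded sequences. For a general sequence with $\liminf_\e F_\e(u_\e)<+\infty$, apply this bound and \eqref{eq:lbbulk} to $T_ku_\e$. Then use $F_\e(T_ku_\e)\leq F_\e(u_\e)$ and let $k\to\infty$ by means of (F1).
\end{proof}

\subsection{Upper bound}
\begin{proof}[Proof of Theorem \ref{t.bounds}(iii) and of $c_2>0$]
Let $F''$ be the $\Gamma$-$\limsup$ of $F_\e$ in $L^1(D,\R^m)$. Consider first a finite union $K$ of closed $(d-1)$-simplices and a function $u\in\bigcap_kW^{k,\infty}(B\setminus K,\R^m)$, set equal to $0$ on $K$. We show that
\begin{equation}\label{eq:ub}
F''(u)\leq c_1\int_D|\nabla u|^2\dd z+c_2\Hd(K\cap D)+C_0\Hd(K\cap\partial D),
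\end{equation}
with $C_0$ independent of $u$ and $K$. Fix $\theta\in(0,1/2)$. The constants $C$ below may depend on $u$ and $K$, but not on $\theta$.

\step{1}{Construction}
Near $\Hd$-a.e. of its points, $K$ coincides with a hyperplane. By Vitali's covering theorem there are finitely many balls $B_{s_i}(z_i)$, with disjoint closures in $D$ and radii $s_i\leq\theta^4$, that have two properties. They cover $K\cap D$ up to $\Hd$-measure $\theta$, and $K\cap B_{s_i}(z_i)$ is a disc through $z_i$ with some normal $\nu_i$. Their union $O$ satisfies $|O|\leq C\theta^4$. Put $h_i=h_{z_i,\nu_i}$ and $A_i=B_{(1-\theta)s_i}(z_i)$.

We first make $u$ two-valued near each $A_i$. Since $u$ is Lipschitz on both open halves of $B_{s_i}(z_i)$, there are $a_i,b_i\in\R^m$ such that $u_i=b_i+(a_i-b_i)h_i$ satisfies $|u-u_i|\leq Cs_i$ on $B_{s_i}(z_i)\setminus K$. Take cut-off functions $\zeta_i\in C_c^\infty(B_{s_i}(z_i),[0,1])$ that equal $1$ near $\overline{A_i}$ and satisfy $|\nabla\zeta_i|\leq C/(\theta s_i)$. Set
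\begin{equation*}
\bar u=u+\sum_i\zeta_i(u_i-u).
\end{equation*}
Then $\bar u=u_i$ near $\overline{A_i}$, $\bar u=u$ outside $O$, and $|\nabla\bar u|\leq C/\theta$ on $B\setminus K$.

Next choose $\zeta\in C_c^\infty(D\setminus(K\cup\overline{O}),[0,1])$ equal to $1$ on an open set $V$ with $|D\setminus V|\leq C\theta^4$, and put $\Xi=\zeta\nabla u$. Let $v^i_\e$ be a minimizer for $\mm_\e(h_i,A_i)$. For $x\in\Le\cap B$ define
\begin{equation*}
u_\e(x)=\begin{cases}
b_i+(a_i-b_i)v_\e^i(x)&\text{if }x\in A_i,\\
\bar u(x)+\Xi(x)(\Phi_\e(x)-x)&\text{if }x\notin\bigcup_iA_i,
\end{cases}
\end{equation*}
and set $u_\e=0$ on $\Le\setminus B$. For small $\e$, the first formula also holds at all neighbors of points of $A_i$. The second also holds at the points of $A_i$ that are not free. By \eqref{eq:cor1},
\begin{equation}\label{eq:close}
\limsup_{\e\to0}\|u_\e-u\|_{L^1(D)}\leq C|O|\leq C\theta^4.
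\end{equation}

\step{2}{Energy estimate}
We split $\Le\cap D$ into three groups.

\emph{Points in $\bigcup_iA_i$.} For $x\in A_i$, monotonicity gives $f_\e(u_\e,x)\leq\beta(l_x(v^i_\e),k_x)$. So this group contributes at most $\sum_i\mm_\e(h_i,A_i)$. By Proposition \ref{p.surface}, the limit of this sum is at most $c_2\Hd(K\cap D)$.

\emph{Other points with $\dist(x,K)<M\e$.} Here we use that $f$ is bounded, together with \eqref{eq:count}. A compact subset $K'$ of finitely many hyperplanes satisfies $\limsup_{s\to0}|K'+B_s|/(2s)\leq\Hd(K')$. We apply this to the intersections of $K$ with compact neighborhoods of $\overline{D}\setminus\bigcup_iA_i$ that shrink to this set. In the limit, the group contributes at most
\begin{equation*}
C_0\Hd\Big((K\cap\overline{D})\setminus\bigcup_iA_i\Big)\leq C_0\Hd(K\cap\partial D)+C\theta.
\end{equation*}

\emph{The set $Y_\e$ of remaining points.} Let $x\in Y_\e$ and $x\to y$ with $y\in D$. The segment $[x,y]$ avoids $K$, and the second formula for $u_\e$ holds at both of its ends. Thus
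\begin{equation*}
u_\e(y)-u_\e(x)=\Xi(x)(\Phi_\e(y)-\Phi_\e(x))+\e\,r_\e(x,y),
\end{equation*}
where
\begin{equation*}
\e\,r_\e(x,y)=\big[\bar u(y)-\bar u(x)-\Xi(x)(y-x)\big]+(\Xi(y)-\Xi(x))(\Phi_\e(y)-y).
\end{equation*}
The square bracket is $O(\e^2)$ for $x\in V$, and it is bounded by $C\e/\theta$ in any case. Since $\Xi$ is Lipschitz, \eqref{eq:cor1} and \eqref{eq:count} show that the sum over all these edges satisfies
\begin{equation}\label{eq:rem}
\limsup_{\e\to0}\sum\e^d|r_\e(x,y)|^2\leq C\theta^{-2}|D\setminus V|\leq C\theta^2.
\end{equation}

For $x\in Y_\e$ let $p_\e(x)=\sum_{y\in D:\,x\to y}\e^{-2}|u_\e(y)-u_\e(x)|^2$. By \eqref{eq:cor2} and \eqref{eq:rem}, $\sum_{Y_\e}\e^dp_\e$ is bounded. Choose $\delta>0$ such that $f(t)\leq(1+\theta)\alpha|t|_1$ for $|t|_1\leq\delta$. Then the set $Z_\e=\{x\in Y_\e:\e p_\e(x)>\delta\}$ satisfies $\e^d\#Z_\e\to0$. On $Z_\e$ we use the bound $f(t)\leq C|t|_1$ instead. With the inequality $|a+b|^2\leq(1+\theta)|a|^2+2|b|^2/\theta$ we get
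\begin{align*}
\sum_{x\in Y_\e}\e^{d-1}f_\e(u_\e,x)\leq{}&(1+\theta)^2\alpha\sum_{x\to y}\e^{d-2}\big|\Xi(x)(\Phi_\e(y)-\Phi_\e(x))\big|^2\\
&+C\sum_{x\in Z_\e}\e^dG_\e\Phi_\e(x)+\frac{C}{\theta}\sum\e^d|r_\e(x,y)|^2.
\end{align*}
By \eqref{eq:cor2}, \eqref{eq:cor3} and \eqref{eq:rem}, the upper limit of the right-hand side is at most $c_1\int_D|\nabla u|^2+C\theta$.

Adding the three contributions, recalling \eqref{eq:close} and letting $\theta\to0$ along a diagonal sequence proves \eqref{eq:ub}.

\step{3}{Conclusion}
The functional $F''$ is lower semicontinuous in $L^1$. So \eqref{eq:ub} and (F4), with $\varphi=c_2+C_0\one_{\partial D}$, give $F''(u)\leq F(u)$ for every bounded $u\in SBV^2(D,\R^m)$. Applying $T_k$ with $k\geq\|u\|_\infty$ makes a recovery sequence uniformly bounded, and hence convergent in $L^q$, without increasing its energy. For general $u\in L^q\cap GSBV^2$ we have $T_ku\to u$ in $L^q$, and $F(T_ku)\to F(u)$ by (F1). A diagonal argument completes the proof of (iii).

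Finally, let $u$ equal a nonzero constant on a ball compactly contained in $D$ and vanish elsewhere. Applying \eqref{eq:lbbulk} to a bounded recovery sequence gives $0<\Hd(S_u)\leq Cc_2\Hd(S_u)$. Hence $c_2>0$.
\end{proof}

\end{document}
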